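\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Fb}{\overline{\mathbf F}_p}
\newcommand{\Qb}{\breve{\mathbf Q}_p}
\newcommand{\Lp}{\mathbf L_p}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\card}{card}

\title{Normality of the digits of algebraic $p$-adic Hahn series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
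We prove an analogue of Borel's normality conjecture for $p$-adic Hahn series. Let $f=\sum[f(x)]p^x$ be algebraic over $\Q_p$, with digits in $\F_p$ and exponents of unbounded denominator. Arrange the digits in columns according to the class of $x$ modulo $\Z$. We show that the leading digits of almost all columns are normal, in every coset of $\Z[1/p]$ that has infinitely many nonzero columns. This follows from an absolute continuity theorem valid for arbitrary digits. As an application, a series with unbounded denominators is transcendental if it has $o(p^J)$ leading words of length $J$. For instance, if $p$ is odd, then $\sum_{x\in S}p^x$ is transcendental over $\Q_p$ for every well-ordered set $S\subset\Q$ with unbounded denominators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, and put $\Qb=W(\Fb)[1/p]$, with $|p|=p^{-1}$. We write $[\cdot]$ for the Teichm\"uller lift and $\vol$ for the Haar probability measure on $\Z_p$. The unit part of $c\in\Qb^\times$ is $\langle c\rangle=cp^{-v_p(c)}$, and we set $\langle0\rangle=0$.

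\subsection{Digits of $p$-adic algebraic numbers}
The field $\Lp$ of $p$-adic Hahn series consists of the sums $f=\sum_{x\in\Q}[f(x)]p^x$ with digits $f(x)\in\Fb$ and well-ordered support. It is algebraically closed \cite{Lam,Poo}, so every $p$-adic algebraic number has such an expansion. Call $f$ a \textbf{Puiseux series} if the elements of its support have bounded denominators. Such a series is algebraic over $\Qb$ whatever its digits are. This leaves the following question.

\begin{question}\label{q}
What do the digits of an algebraic $p$-adic Hahn series look like when it is not a Puiseux series?
\end{question}

The known results mostly concern the support.
\begin{enumerate}
\item If $f$ is algebraic over $\Q_p$, its digits lie in a finite field and its support lies in $\frac1T\Z[1/p]$ for some $T$ (Lampert \cite{Lam}, Poonen \cite{Poo}).
\item Kedlaya described the algebraic Hahn series in characteristic $p$, and the completion of $\overline\Q_p$ in $\Lp$, by recurrence conditions \cite{Ked01a,Ked01b,Ked17}. These conditions do not distinguish $\overline\Q_p$ from its completion.
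\item Wang and Yuan proved that $\sum_{i\ge1}p^{-1/p^i}$ is transcendental \cite{WY25}, and then that every series with sparse support is transcendental \cite{WY26a}. Most recently they showed that the support of a $\Q_p$-algebraic series has order type finite, $\omega$ or $\omega^\omega$, and that it is finite if it is bounded \cite{WY26b}.
\end{enumerate}

For real numbers, the transcendence of sparse expansions \cite{BBCP} and of expansions of low complexity \cite{AB} are steps towards Borel's conjecture that every algebraic irrational is normal \cite{Bor}. We answer Question \ref{q} with a normality theorem.

\subsection{Columns and main theorem}

\begin{definition}
Let $f\in\Lp$ and $x\in\Q$.
\begin{enumerate}
\item The \textbf{column} of $f$ at $x$ is $C_x(f)=\sum_{i\in\Z}[f(x+i)]p^i\in\Qb$. Its unit part depends only on $x$ modulo $\Z$.
\item If $C_x(f)\neq0$, its \textbf{leading word} of length $J$ is $f(x_*)f(x_*+1)\cdots f(x_*+J-1)$, where $x_*$ is the least element of the support in $x+\Z$.
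\item A coset $\mathfrak c\in\Q/\Z[1/p]$ is \textbf{essential} for $f$ if $C_x(f)\ne0$ for infinitely many $x\in\mathfrak c/\Z$.
\item A \textbf{run} is a set $\{x+j/p^n\mid j=0,\dots,N-1\}$ with $N\le p^n$. Its length is $N$.
\end{enumerate}
\end{definition}

An algebraic series has an essential coset if and only if it is not a Puiseux series (Lemma \ref{lem:real}). A finite word over $\F_p$ is \textbf{$(\varepsilon,l)$-normal} if every word of length $l$ occurs in it with frequency within $\varepsilon$ of $p^{-l}$.

\begin{theorem}\label{thm:normal}
Let $f\in\Lp$ be algebraic over $\Qb$, with digits in $\F_p$, and let $\mathfrak c$ be essential for $f$. For all $\varepsilon>0$ and $l\geq1$ there is $J_0$ with the following property. Let $J\ge J_0$, and let $I\subset\mathfrak c$ be any run that is long enough in terms of $J$. Then for at least $(1-\varepsilon)\card(I)$ elements $x\in I$, the column $C_x(f)$ is nonzero and its leading word of length $J$ is $(\varepsilon,l)$-normal.
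\end{theorem}

\begin{example}
Let $p$ be odd and $n\ge2$, and let $\zeta_{p^n}$ be a primitive $p^n$-th root of unity. By a theorem of Efimov \cite{Efi}, the number $\zeta_{p^n}+\zeta_{p^n}^{-1}$ has digits in $\F_p$. It is not a Puiseux series, since the field of Puiseux series contains $\zeta_p$ but not $\zeta_{p^2}$ (see the expansions in \cite{Efi}). So Theorem \ref{thm:normal} applies to it.
\end{example}

As Efimov points out, the Frobenius on digits is an analogue of complex conjugation. Series with digits in $\F_p$ thus play the role of real numbers. Our main theorem allows arbitrary digits, with a linear form $\lambda$ in place of the real part.

\begin{theorem}\label{thm:main}
Let $f\in\Lp$ be algebraic over $\Qb$, let $\lambda\colon\Qb\to\Q_p$ be $\Q_p$-linear, and let $\mathfrak c\in\Q/\Z[1/p]$. Suppose that $\lambda C_x(f)\neq0$ for infinitely many $x\in\mathfrak c/\Z$. Then for every $\varepsilon>0$ there is $\delta>0$ such that every compact open set $U\subset\Z_p^\times$ with $\vol(U)<\delta$ satisfies
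\[
\limsup_{\card(I)\to\infty}\frac{\card\{x\in I\mid\langle\lambda C_x(f)\rangle\in U\cup\{0\}\}}{\card(I)}\le\varepsilon,
\]
where $I$ ranges over all runs in $\mathfrak c$.
\end{theorem}

In particular, every limit distribution of the $\langle\lambda C_x(f)\rangle$ along runs is absolutely continuous.

\begin{remark}
Averaging over columns is necessary, since any finite set of columns can be changed at will by adding a Puiseux series. Our theorems make no assertion about a single column, and so none about Borel's original conjecture or its version in $\Q_p$. The constants are not effective.
\end{remark}

\subsection{Application: transcendence criteria}
Let $P_f(J)$ be the number of distinct leading words of length $J$ of $f$.

\begin{theorem}\label{thm:trans}
Suppose that $f\in\Lp$ is not a Puiseux series. Then $f$ is transcendental over $\Qb$ in each of the following cases:
\begin{enumerate}
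\item $\liminf_{J\to\infty}P_f(J)/p^J=0$;
\item the digits of $f$ lie in $\F_p$, and some word over $\F_p$ occurs in no leading word;
\item an essential coset contains arbitrarily long runs in which at least a fixed positive proportion of the columns vanish.
\end{enumerate}
\end{theorem}

The rate $p^J$ in (1) is optimal, since $P_f(J)\le p^J$ when the digits lie in $\F_p$. The criterion of \cite{WY26a} and the bounded support theorem of \cite{WY26b} are special cases (Remark \ref{rem:old}). Unlike those results, (1) and (2) do not restrict the shape of the support.

\begin{corollary}\label{cor}
If $f\in\Lp$ is algebraic over $\Qb$ and its digits take fewer than $p$ values, counting $0$, then $f$ is a Puiseux series. In particular, let $p$ be odd and let $S\subset\Q$ be well-ordered. Then $\sum_{x\in S}p^x$ is algebraic over $\Q_p$ if and only if $S$ has bounded denominators.
\end{corollary}

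\subsection{Method}
We write each column as the value of a linear form at a fixed function $\beta$ on a wildly ramified cover of the affine line. When the denominator of $x$ is large, this form nearly factors through a finite-dimensional twisted cohomology group. Moving along a run then becomes a linear cocycle over a translation of $\Z_p$, and limit distributions come from its invariant measures. We show that the cocycle has no measurable finite multisection. It follows that the fibres of an invariant measure are preserved by one-parameter $p$-adic groups, which gives absolute continuity.

Several ideas come from earlier work. The passage from characteristic $p$ to $\Lp$ through Witt vectors is Kedlaya's \cite{Ked01b}. The operators $\Psi_{n,u}$ and the analytic variation of cohomology with the twist go back to Dwork \cite{Dwo}. The use of Szemer\'edi's theorem for zeros of recurrences is due to B\'ezivin \cite{Bez}. Our choice of the integer $b$ imitates Katz's criterion for Lie-irreducibility \cite{Kat12}. Section \ref{sec:meas} adapts Furstenberg's lemma on projective measures and its use for cocycles \cite{Fur,Zim}.

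\section{Preliminaries on columns and covers}

\subsection{Columns}
The field $\Lp$ is the quotient of $W(\Fb)((t^\Q))$ by the ideal of series $\sum c_xt^x$ with $\sum_ic_{x+i}p^i=0$ for all $x$ \cite{Poo}. Hence $C_x$ can be computed on any representative, and it is continuous and $\Qb$-linear.

\begin{lemma}\label{lem:real}
Let $f$ be algebraic over $\Qb$. Its columns span a finite-dimensional $\Q_p$-space and vanish outside finitely many cosets of $\Z[1/p]$. For every $\Q_p$-linear $\lambda\colon\Qb\to\Q_p$, there is $\alpha\in\Lp$ algebraic over $\Q_p$ with $C_x(\alpha)=\lambda C_x(f)$ for all $x$.
\end{lemma}
\begin{proof}
By Krasner's lemma, $f$ is a finite sum $\sum c_i\alpha_i$ with $c_i\in\Qb$ and $\alpha_i$ algebraic over $\Q_p$. By the theorem of Lampert and Poonen, the columns of the $\alpha_i$ lie in a finite unramified extension $F$ of $\Q_p$ and vanish outside finitely many cosets. This gives the first assertion. Choose $d_i\in F$ with $\lambda(c_iy)=\Tr_{F/\Q_p}(d_iy)$ for $y\in F$. Let $\phi$ be the automorphism of $\Lp$ that raises each digit to the $p$-th power. Take $\alpha=\sum_{0\le j<[F:\Q_p]}\phi^j(\sum_i d_i\alpha_i)$.
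\end{proof}

\subsection{Covers and Dwork operators}
A \textbf{cover} is a geometrically connected finite \'etale Galois $k[s]$-algebra $\overline R$, where $k=\F_q$ is finite and the Galois group $G$ is a $p$-group. Put $d=\card(G)$. A cover is totally ramified at infinity, because a proper subgroup of $G$ lies in a proper normal subgroup and $\mathbf P^1$ is simply connected.

Put $\mathcal O=W(k)$ and $F=\mathcal O[1/p]$. For $r>0$, set $\|\sum h_is^i\|_r=\sup|h_i|p^{ri}$, and let $A_r$ be the completion of $F[s]$ for this norm. Let $A=\mathcal O[[s]]\cap\bigcup_{r>0}A_r$. For $h\in A$ and $\rho\le r$ we have
\begin{equation}\label{eq:convex}
\|h\|_\rho\le\|h\|_r^{\rho/r}.
\end{equation}

The pair $(A,p)$ is henselian \cite{Ete}, so $\overline R$ lifts functorially to a finite \'etale $A$-algebra $R$ with an action of $G$. The derivation $\nabla=s\,d/ds$ extends uniquely to $R$. The $\mathcal O$-linear substitution $\varphi\colon s\mapsto s^q$ extends uniquely to a lift of the $q$-th power map. Both commute with $G$. Projective $k[s]$-modules are free, so $R$ has an $A$-basis $\eta=(\eta_1,\dots,\eta_d)$ whose first $d-1$ members span the kernel of the trace. Since $\overline R$ is \'etale, $\varphi(\eta)=\Phi\eta$ with $\Phi\in\mathrm{GL}_d(A)$.

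Fix a sufficiently small $r_0>0$, depending on the cover. For $r\le r_0$ put
\[
R_r=\bigoplus_{i\le d}A_r\eta_i,\qquad B_r=\bigoplus_{i<d}A_r\eta_i=\ker(\Tr\colon R_r\to A_r),
\]
with the maximum norm. For $\rho<r$ the inclusion $B_r\subset B_\rho$ is compact and has dense image. We have
\begin{equation}\label{eq:nabla}
\nabla s=s(\nabla+1),\quad \nabla\varphi=q\varphi\nabla,\quad(\nabla-i)s^iB_r\subset s^{i+1}B_r,\quad\|\nabla\|_r<p .
\end{equation}
The last inequality follows from \eqref{eq:convex} for small $r_0$.

By \eqref{eq:convex}, the products $\prod_{i\ge1}\|\Phi^{\pm1}\|_{r/q^i}$ are bounded. Hence the map
\[
(R_r)^{q^n}\longrightarrow R_{r/q^n},\qquad (x_u)_{0\le u<q^n}\longmapsto x=\sum_us^u\varphi^n(x_u)
\]
is bijective, and both it and its inverse are bounded uniformly in $n$ and $r$. The \textbf{Dwork operators} are defined by $\Psi_{n,u}x=x_u$, and we put $\psi=\Psi_{1,0}$. They commute with $G$ and restrict to uniformly bounded operators on $B_r$. They satisfy
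\begin{gather}
\Psi_{n,u}(\nabla-q^na-u)=q^n(\nabla-a)\Psi_{n,u}\qquad(a\in\Z_p),\label{eq:comm}\\
\Psi_{n,u}s^{q^n}=s\Psi_{n,u},\qquad\psi^ns^{cq^n-u}=s^c\Psi_{n,u},\qquad\Psi_{n,u}\Psi_{n',u'}=\Psi_{n+n',q^{n'}u+u'}.\label{eq:psi}
\end{gather}
Constants implied by $\ll$ will not depend on $n$, $u$, $a$, on a variable radius, or on the element being estimated.

\subsection{Integration on annuli}
For $0<\rho\le\rho'\le r_0$, define $B_{[\rho,\rho']}$ like $B_r$, but with coefficients in the ring of Laurent series converging on $p^\rho\le|s|\le p^{\rho'}$. Wild ramification enters through the next lemma.

\begin{lemma}\label{lem:inv}
For $a\in\Z_p$, the operator $\nabla-a$ is bijective on $B_{[\rho,\rho']}$, and $\|(\nabla-a)^{-1}x\|_\sigma\ll\sigma^{-1}\|x\|_\sigma$ for $\sigma\in[\rho,\rho']$.
\end{lemma}
\begin{proof}
Put $t=1/s$. Let $\mathcal R_t$ be the ring of Laurent series over $\mathcal O$ that converge on some annulus $p^{-r}\le|t|<1$. It is a henselian discrete valuation ring with residue field $k((t))$ \cite{Mat}. Write $\overline R\otimes k((t))=k((z))$, and lift the expansion of $t$ to an element of $z^d\mathcal O[[z]]^\times$. Then $\mathcal R_z$ is an unramified extension of $\mathcal R_t$ with basis $1,\dots,z^{d-1}$, so $R\otimes_A\mathcal R_t\cong\mathcal R_z$.

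The change of basis lies in $\mathrm{GL}_d(\mathcal R_t)$. For small $r_0$, it therefore identifies $B_{[\rho,\rho']}$ with the Laurent series in $z$ of trace zero on the corresponding annulus. Under this identification, $\|\cdot\|_\sigma$ is uniformly equivalent to the Gauss norm at $|z|=p^{-\sigma/d}$. Since $k((z))/k((t))$ is separable, $\nabla=h^{-1}z\,d/dz$ with $h\in\mathcal R_z^\times$.

For $g\in G$, put $\delta_g=g(z)/z-1$. Its reduction lies in $zk[[z]]$, because $G$ is a $p$-group. So for small $r_0$ its Gauss norm is at most $p^{-\sigma/d}$. Given $x$, write $hx=\sum c_iz^i$ and set
\[
I_gx=c_0\log\frac{g(z)}z+\sum_{i\ne0}c_i\frac{g(z)^i-z^i}{i}
=\sum_ic_iz^i\sum_{j\ge1}\binom{i-1}{j-1}\frac{\delta_g^j}{j}.
\]
Then $\|I_g\|_\sigma\ll\max_jjp^{-j\sigma/d}\ll\sigma^{-1}$ and $\nabla I_g=I_g\nabla=g-1$. So $-d^{-1}\sum_gI_g$, followed by the projection to trace zero, inverts $\nabla$ on $B_{[\rho,\rho']}$.

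For $a\in\Z$ we have $\nabla-a=s^a\nabla s^{-a}$, which gives the same bound. For $a\in\Z_p$, expand in a geometric series around a nearby integer.
\end{proof}

The description by Laurent series in $z$ also shows that $R_r\otimes_FF'$ is a domain for every finite extension $F'/F$.

\section{Twisted cohomology and Dwork operators}\label{sec:coh}

\begin{lemma}\label{lem:proj}
Fix $\kappa\geq1$. For $a\in\Z_p$ there are projectors $\Pi_{a,\kappa}$ on the spaces $B_\rho$, $\rho\le r_0$, compatible with the inclusions, with the following properties.
\begin{enumerate}
\item The kernel is $(\nabla-a)^\kappa B_\rho$, and the image is a finite-dimensional subspace of $B_{r_0}$.
\item We have $x=\Pi_{a,\kappa}x+(\nabla-a)^\kappa w$, with $\|\Pi_{a,\kappa}x\|_{r_0}$ and $\|w\|_\rho$ both $\ll\rho^{-\kappa}\|x\|_\rho$.
\item For fixed $\rho$, the map $a\mapsto\Pi_{a,\kappa}$ is locally analytic for the operator norm.
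\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=(\nabla-a)^{-\kappa}x\in B_{[\rho,\rho]}$. Write $y=w+y^-$, where $y^-$ collects the negative powers of $s$, and put
\[
\Pi_{a,\kappa}x=(\nabla-a)^\kappa y^-=x-(\nabla-a)^\kappa w.
\]
The series $y^-$ lies in $B_{[\rho,r_0]}$, with $\|y^-\|_{r_0}\le\|y\|_\rho$. The right-hand side has no negative powers. So $\Pi_{a,\kappa}x\in B_{r_0}$, and (2) holds.

If $x\in(\nabla-a)^\kappa B_\rho$, then $y^-=0$. Hence $\Pi_{a,\kappa}$ is a projector with the stated kernel. Compatibility follows from Lemma \ref{lem:inv} on annuli. For $\rho<r_0$ the projector is compact, so it has finite rank. Finally, $(\nabla-a)^{-1}$ is locally analytic in $a$, which gives (3).
\end{proof}

From now on fix $r<r_0$. Write $B=B_r$ and $\|\cdot\|=\|\cdot\|_r$, and let $B^*$ be the continuous $F$-dual with its norm topology. We denote composition by juxtaposition, and put
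\[
S_{a,\kappa}=\{\ell\in B^*\mid\ell(\nabla-a)^\kappa=0\}=B^*\Pi_{a,\kappa}.
\]
We drop $\kappa$ from the notation when $\kappa=1$. By Lemma \ref{lem:proj}, $\dim S_{a,\kappa}$ is bounded in $a$, and bounded subsets of $\bigcup_aS_{a,\kappa}$ are relatively compact.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $a\notin\Z$, then $\ell\mapsto\ell s$ is an injection $S_{a,\kappa}\to S_{a-1,\kappa}$.
\item The map $\ell\mapsto\ell\Psi_{n,u}$ is injective on $B^*$ and sends $S_{a,\kappa}$ onto $S_{q^na+u,\kappa}$.
\item If $0\ne x\in B$, then $\Pi_ax\neq0$ for all $a$ in a nonempty open set.
\item If $0\ne x\in B$ and $\psi x=x$, then $\Psi_{n,u}x\ne0$ for all $n,u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from \eqref{eq:nabla}, since $\nabla-a$ is invertible on $B/sB$.

(2) The map is injective because $\Psi_{n,u}B$ is dense in $B$. Put $\tilde a=q^na+u$. On the summand $s^{u'}\varphi^n(B)$ of $B_{r/q^n}$, the operator $\nabla-\tilde a$ acts as $q^n\nabla+u'-\tilde a$. For $u'\ne u$ this is invertible, because $\|\nabla\|<p$. Any $\ell\in S_{\tilde a,\kappa}$ extends to $B_{r/q^n}$ as $\ell\Pi_{\tilde a,\kappa}$. This extension kills the summands with $u'\neq u$, so it factors through $\Psi_{n,u}$. Now use \eqref{eq:comm}.

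(3) Suppose $x\in s^iB\smallsetminus s^{i+1}B$. By \eqref{eq:nabla}, no element of $(\nabla-i)B$ has order exactly $i$ at $s=0$. So $\Pi_ix\ne0$.

(4) Let $Z=\{a\mid\Pi_ax=0\}$. By (2), $a\in Z$ if and only if $qa\in Z$. If $\Psi_{n,u}x=0$, then (2) also gives $u+q^n\Z_p\subset Z$. So $Z$ accumulates at $0$, and by analyticity it contains a neighbourhood of $0$. Hence $Z=\Z_p$, contrary to (3).
\end{proof}

Now let $\rho\in\{r,r_0\}$ and $x\in B_\rho$. Apply Lemma \ref{lem:proj}(2) to $s^u\varphi^nx\in B_{\rho/q^n}$, and then apply $\Psi_{n,u}$. Put $y=\Pi_{q^na+u}(s^u\varphi^nx)$. By \eqref{eq:comm} we obtain
\begin{equation}\label{eq:solve}
x=\Psi_{n,u}y+(\nabla-a)x',\qquad\|y\|_{r_0}\ll q^n\|x\|_\rho,\qquad\|x'\|_\rho\le C_1\|x\|_\rho,
\end{equation}
where $C_1$ does not depend on $n,u,a$. We draw two consequences.

\begin{proposition}\label{prop:lower}
For every nonzero $\ell\in B^*$ there is $K$ such that $\|\ell\Psi_{n,u}\|\ge q^{-Kn}$ for all large $n$ and all $u$.
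\end{proposition}
\begin{proof}
Choose $n_0$ with $pq^{-n_0}C_1<1$. By \eqref{eq:psi}, it suffices to treat each of the finitely many nonzero forms $\ell_1=\ell\Psi_{n_0,u_0}$. By \eqref{eq:comm}, $\|\ell_1(\nabla-u_0)^j\|\ll(pq^{-n_0})^j\|\ell\|$ uniformly in $j$. Take $x$ with $\ell_1(x)=1$. Applying \eqref{eq:solve} $j$ times with $a=u_0$ gives
\[
x=\sum_{i<j}(\nabla-u_0)^i\Psi_{n,u}y_i+(\nabla-u_0)^jx_j,
\]
with $\|y_i\|\ll q^nC_1^i\|x\|$ and $\|x_j\|\le C_1^j\|x\|$. Fix $j$, independent of $n$ and $u$, so large that $\ell_1$ has absolute value less than $1$ on the last term. By \eqref{eq:comm}, the sum equals $\Psi_{n,u}y$ with $\|y\|=O(q^{jn})$. Since $|\ell_1\Psi_{n,u}y|=1$, the result follows.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $v\in B_{r_0}$ and $\delta>0$. The vectors $x=\Psi_{n,u}v$ with $\|\Pi_uv\|\ge\delta$ are nonzero, and the ratios $\|x\|_{r_0}/\|x\|$ are bounded.
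\end{lemma}
\begin{proof}
Apply \eqref{eq:solve} to $\Pi_0x$, with $\rho=r_0$ and $a=0$. Note that $\|\Pi_0x\|_{r_0}\ll\|x\|$. By the proof of Lemma \ref{lem:basic}(2), $v\equiv s^u\varphi^n\Pi_0x$ modulo $(\nabla-u)B_{r/q^n}$, so $y=\Pi_uv$. We get
\[
\delta\le\|\Pi_uv\|_{r_0}\ll q^n\|x\|,\qquad\|\Psi_{n,u}\Pi_uv\|_{r_0}\ll\|x\|.
\]
Lemma \ref{lem:proj}(2) and \eqref{eq:comm} give $\|\Psi_{n,u}(v-\Pi_uv)\|_{r_0}\ll q^{-n}\|v\|_{r_0}\ll\delta^{-1}\|v\|_{r_0}\|x\|$.
\end{proof}

\section{Zero lemma and finite multisections}

For $b\ge1$, let $A_r^{(b)}$ be the closure of $F[s^b]$ in $A_r$. By Weierstrass preparation, it is a principal ideal domain whose nonzero ideals have finite codimension. Let $M_b$ and $L$ be the fraction fields of $A_r^{(b)}$ and $R_r$. For $x\in L$ put
\[
D_b(x)=\sum_{j\ge0}M_b\nabla^jx\subset L.
\]

\begin{lemma}\label{lem:zero}
Let $a\notin\Z$, $\ell\in S_{a,\kappa}$ and $x\in B$. If $\ell(s^{bi}x)=0$ for all $i\geq0$, then $\ell$ vanishes on $B\cap D_b(x)$.
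\end{lemma}
\begin{proof}
On $B^\kappa$ define
\[
\mathsf N(y_0,\dots,y_{\kappa-1})=(0,y_0,\dots,y_{\kappa-2}),\qquad\partial=\nabla-\mathsf N,\qquad\Lambda(y)=\sum_j\ell(\nabla-a)^jy_j.
\]
Then $\Lambda s^{bi}\partial=(a-bi)\Lambda s^{bi}$. So $Y=\bigcap_{i\ge0}\ker(\Lambda s^{bi})$ is a $\partial$-stable $A_r^{(b)}$-module containing $(x,0,\dots,0)$. Let $Y'=B^\kappa\cap M_bY$.

We first show that $\Lambda$ kills $Y'$. The space $Y'/Y$ is finite-dimensional over $F$, and the numbers $a-bi$ are distinct. Hence $\Lambda s^{bi}$ kills $Y'$ for some $i$. The quotient $Y'/s^{bi}Y'$ embeds in $(B/s^{bi}B)^\kappa$, where $\partial$ has only integer eigenvalues. Since $a\notin\Z$, the form $\Lambda$ kills $Y'$.

It now suffices to show that $M_bY$ is stable under $\mathsf N$. Indeed, it is then stable under $\nabla$ and contains $D_b(x)\times0$.

Let $\Omega$ be a Galois closure of $L/M_b$, and adjoin a variable $X$ with $\nabla X=1$. The equation $\nabla y=1$ has no solution in $\Omega$, as one sees by taking the trace to $M_b\subset F((s))$. So $\Omega(X)$ and $\Omega$ have the same constants. The primitive idempotents form a basis of $L\otimes_{M_b}\Omega$ that is killed by $\nabla$.

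Let $\widetilde Y\subset L^\kappa\otimes_{M_b}\Omega(X)$ be the span of $Y$. The space $\exp(-X\mathsf N)\widetilde Y$ is $\nabla$-stable, so its reduced echelon basis has constant coordinates. It is therefore invariant under $X\mapsto X+1$, as is $\widetilde Y$. Hence $\exp(-\mathsf N)$ preserves $\widetilde Y$, and so does $\mathsf N$.
\end{proof}

For $b$ prime to $p$, call the cover \textbf{$b$-symmetric} if $\mu_b\subset k$ and every substitution $s\mapsto\zeta s$ with $\zeta\in\mu_b$ lifts to $\overline R$. The lifts form a group $\Gamma$ with $\Gamma/G=\mu_b$. It acts on $R$ and, for small $r_0$, on $B$. It commutes with $\nabla$, $\varphi$, $\psi$ and $s^b$, and it is the Galois group of $L/M_b$. Every cover is $1$-symmetric.

\begin{lemma}\label{lem:wr}
Suppose the cover is $b$-symmetric, and let $x\in L$. Write the annihilator of $x$ in $F[\Gamma]$ as $\Ann(x)=F[\Gamma](1-e)$ with $e$ idempotent. Then $\dim_{M_b}D_b(x)=\dim_FF[\Gamma]x$ and $D_b(x)=eL$.
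\end{lemma}
\begin{proof}
Since $L\otimes_{M_b}L=\prod_\Gamma L$, the first dimension is the rank of the matrix $(\nabla^j\gamma x)_{j\ge0,\gamma\in\Gamma}$. The constants of $L$ are algebraic over $F$, so they lie in $F$ by the remark after Lemma \ref{lem:inv}. By the Wronskian criterion, the rank is $\dim_FF[\Gamma]x$. Finally, $D_b(x)\subset eL$, and the normal basis theorem gives $\dim_{M_b}eL=\dim_FeF[\Gamma]=\dim_FF[\Gamma]e=\dim_FF[\Gamma]x$.
\end{proof}

For a normed $\Q_p$-space $V$, put $\Sp(V)=(V\smallsetminus0)/p^\Z$. This space is compact when $V$ is finite-dimensional.

\begin{proposition}\label{prop:nofinite}
Let $b,\kappa\geq1$. There is no measurable family of nonempty finite sets $\mathcal L_a\subset\Sp(S_{a,\kappa})$ such that $\mathcal L_as^b=\mathcal L_{a-b}$ for almost all $a\in\Z_p$.
\end{proposition}
\begin{proof}
\emph{Step 1: reductions.} Suppose that such a family exists. Replacing $\mathcal L_a$ by $\bigcup_{0\le i<b}\mathcal L_{a+i}s^i$, we may assume $b=1$. Replacing each $\ell$ by the last nonzero form $\ell(\nabla-a)^j$, we may assume $\kappa=1$.

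Write $1\in F[G]$ as a sum of primitive idempotents. Translation by $1$ is ergodic on $\Z_p$. So for one of these idempotents $e$, the set of nonzero forms $\ell e$ with $\ell\in\mathcal L_a$ is nonempty for almost all $a$. We may therefore assume $\ell=\ell e$ for all $\ell\in\mathcal L_a$. Since $e$ is primitive, Lemmas \ref{lem:zero} and \ref{lem:wr} give the following.
\begin{itemize}
\item[$(*)$] Let $0\ne\xi\in eB$, $a\notin\Z$ and $j\ge1$. A form in $S_{a,j}$ that kills $s^i\xi$ for all $i\ge0$ vanishes on $eB$.
\end{itemize}

\emph{Step 2: rescaling at a density point.} We claim that there are $0\neq\xi\in eB$ and a countable set $\Sigma\subset F$ with the following property. For almost every $a$, some nonzero $\ell_a=\ell_ae\in S_a$ satisfies $\ell_a(s^i\xi)\in\Sigma$ for all $i\ge0$.

Choose $0\ne v\in eB_{r_0}$. Put $\Sigma_a=\{\ell(v)\mid\ell\in\mathcal L_a\}$, a finite subset of the compact space $\Sp(F)\sqcup\{0\}$. By Lemma \ref{lem:basic}(3), Lusin's theorem and the density theorem, there is $a_*$ with $\Pi_{a_*}v\ne0$ at which $a\mapsto\Sigma_a$ is approximately continuous for the Hausdorff metric. Let $u_n\in[0,q^n)$ be congruent to $a_*$ modulo $q^n$. The functions $a\mapsto\Sigma_{q^na+u_n}$ converge in measure to the constant $\Sigma_{a_*}$. Pass to a subsequence along which they converge almost everywhere. By Lemma \ref{lem:tight}, we may also assume that suitable $p^\Z$-multiples $\xi_n$ of $\Psi_{n,u_n}v$ converge to some $\xi\ne0$ in $eB$.

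For almost every $a$, choose an element of $\mathcal L_{q^na+u_n}$. By Lemma \ref{lem:basic}(2), it is represented by $\ell^{(n)}\Psi_{n,u_n}$, with $\ell^{(n)}=\ell^{(n)}e\in S_a$ and $p^{-1}<\|\ell^{(n)}\|\le1$. By \eqref{eq:psi} and equivariance, the class of $\ell^{(n)}(s^i\xi_n)$ modulo $p^\Z$ lies in $\Sigma_{q^n(a-i)+u_n}$. Let $\ell_a$ be a limit point of the $\ell^{(n)}$. The claim then holds with $\Sigma$ consisting of $0$ and all representatives of $\Sigma_{a_*}$.

\emph{Step 3: differentiation in $a$.} For each such $a\notin\Z$, statement $(*)$ gives a finite set $I$ such that $(s^i\xi)_{i\in I}$ is a basis of $eB/(\nabla-a)eB$. The set $I$ and the values $\ell_a(s^i\xi)$ for $i\in I$ are the same for all $a$ in some uncountable set $\mathcal A$. Let $a_0\in\mathcal A$ be a condensation point of $\mathcal A$. The map
\[
F^I\oplus eB\longrightarrow eB,\qquad(c,y)\longmapsto\sum_{i\in I}c_is^i\xi+(\nabla-a)y
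\]
is an isomorphism of Banach spaces at $a=a_0$. Its inverse is therefore given by a power series in $a$ on a disc around $a_0$. On this disc we obtain an analytic family $\lambda_a=\lambda_ae\in S_a$ with $\lambda_a=\ell_a$ for $a\in\mathcal A$.

For each $i\geq0$, the analytic function $\lambda_a(s^i\xi)$ takes some value infinitely often, so it is constant. The derivative $\dot\lambda$ at $a_0$ thus kills every $s^i\xi$. Differentiating $\lambda_a(\nabla-a)=0$ gives $\dot\lambda(\nabla-a_0)=\ell_{a_0}$, so $\dot\lambda\in S_{a_0,2}$. By $(*)$ we get $\dot\lambda=\dot\lambda e=0$. Hence $\ell_{a_0}=0$, a contradiction.
\end{proof}

\section{Symmetries of invariant measures}\label{sec:meas}

Fix $\kappa\ge1$ and an integer $b\geq1$ prime to $p$. Consider the compact space
\[
\mathcal X=\{(a,\ell)\mid a\in\Z_p,\ \ell\in\Sp(S_{a,\kappa})\}\subset\Z_p\times\Sp(B^*),
\]
and the map $\tau(a,\ell)=(a-b,\ell s^b)$. By Lemma \ref{lem:basic}(1), $\tau$ is defined and continuous near every point of $\mathcal X$ with $a\notin\Z$. An \textbf{invariant measure} is a $\tau$-invariant probability measure $\mu$ on $\mathcal X$ that projects to $\vol$. Its disintegration $(\mu_a)$ satisfies $\tau_*\mu_a=\mu_{a-b}$ almost everywhere. In this section, subspaces and linear maps are over $\Q_p$.

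\begin{proposition}\label{prop:sym}
Let $\mu_1,\mu_2,\dots$ be invariant measures. Put $\nu_a=\sum_j2^{-j}\mu_{j,a}$, and let $W_a$ be the span of the support of $\nu_a$. For almost every $a$, and every $\ell$ in this support, there is $X\in\operatorname{End}(W_a)$ with $X\ell\neq0$ such that $\exp(tX)$ preserves all the $\mu_{j,a}$ for all small $t\in\Q_p$.
\end{proposition}
\begin{proof}
Consider the direct sum decompositions of $W_a$ for which the support of $\nu_a$ lies in the union of the summands. Any two have a common refinement, so there is a finest one. Call its summands the \emph{blocks} over $a$.

The map $\tau$ acts on the pairs $\omega=(a,V)$ with $V$ a block over $a$, and preserves the product of $\vol$ and counting measure. This finite extension of an ergodic translation has finitely many ergodic components, each lying over almost all of $\Z_p$. Fix one component. On it, $\dim V$ is almost everywhere constant.

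Let $m(\omega)$ be the sequence of restrictions of the $\mu_{j,a}$ to $\Sp(V)$. We view these as measures on the compact image of $\mathcal X$ in $\Sp(B^*)$, so that $m$ takes values in a compact metrizable space. By ergodicity, for almost every $\omega$, the point $m(\omega)$ lies in the support of the law of $m$, and the sequence $(m(\tau^i\omega))_{i\geq0}$ is dense in that support. Call such $\omega$ \emph{typical}.

Let $\omega=(a,V)$ and $\omega'=(a',V')$ be typical. We claim that some isomorphism $g\colon V\to V'$ satisfies $g_*m(\omega)=m(\omega')$. Iterates of $\tau$ give linear injections $g_i\colon V\to B^*$ with $g_{i*}m(\omega)\to m(\omega')$. Rescale by powers of $p$ and pass to a subsequence. We may then assume that $g_i\to g\ne0$, and that $g_i(\ker g)$ converges to a subspace $V''$ of dimension $\dim\ker g$.

The restriction of $\nu_{a'}$ to $\Sp(V')$ is then carried by $g(V)\cup V''$. Its support spans $V'$, and $\dim g(V)+\dim V''=\dim V'$. Hence $V'=g(V)\oplus V''$. Since $V'$ is a block, $V''=0$. So $g$ is an isomorphism, and the claim follows.

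The same argument shows that the stabilizer $H\subset\mathrm{GL}(V)$ of $m(\omega)$ is compact modulo $p^\Z$. Let $\ell\in\Sp(V)$, and suppose that $H\ell$ is finite. For $a'\in\Z_p$, let $\mathcal L_{a'}$ be the set of all $g\ell$, where $g$ runs over the isomorphisms from $V$ to a block $V'$ over $a'$ with $g_*m(\omega)=m(a',V')$. These sets are finite and equivariant, and by the claim they are nonempty almost everywhere. They depend measurably on $a'$, because their graph is the projection of a Borel set. This contradicts Proposition \ref{prop:nofinite}.

So $H\ell$ is infinite. The subgroup $\{h\in H\mid\|h-1\|\le p^{-2}\}$ has finite index modulo $p^\Z$, so it contains an element $h$ with $h\ell\ne\ell$. Take $X=\log h$ on $V$, and $X=0$ on the other blocks. Since $H$ is closed, it contains $h^t$ for all $t\in\Z_p$.
\end{proof}

\section{Columns as values of linear forms}

\begin{proposition}\label{prop:col}
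Let $\alpha\in\Lp$ be algebraic over $\Q_p$, and let $x_0\in\Q$. There are a cover and an element $\beta\in R$, with $\psi\beta=\beta$ and $\Tr\beta=1$, having the following property. For infinitely many integers $T$, there is a continuous $F$-linear form $\ell_0$ on $R_{1/T}$ such that $\ell_0s^T=p^{-1}\ell_0$ and
\[
C_{x_0+m/(Tq^n)}(\alpha)=\ell_0\psi^n(s^m\beta)\qquad(m,n\ge0).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the cover.} Choose $T_0$ prime to $p$ such that $T_0x_0\in\Z[1/p]$ and the Galois closure of $\alpha$ over $\Qb(p^{1/T_0})$ is a $p$-extension. Let $K$ be the completion of $\bigcup_N\Qb(p^{1/(T_0p^N)})$. Let $K'\subset\Lp$ be the Galois closure of $K(\alpha)$ over $K$, with group $G$.

The fields $K$, $K'$ and $\Lp$ are perfectoid. Reduction modulo $p$ identifies the tilt of $\Lp$ with $\Fb((t^\Q))$, where $(t^y)^\sharp=p^{y/T_0}$. Then $K^\flat$ is the completed perfection of $\Fb((t))$. Tilting is an equivalence on finite extensions \cite[Theorem 3.7]{Sch}. So $K'^\flat=EK^\flat$ for a Galois extension $E/\Fb((t))$ with group $G$.

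Put $s=1/t$. Every Galois $p$-extension of $\Fb((t))$ is the completion at infinity of an \'etale Galois cover of the $s$-line with the same group \cite[\S1.4]{Kat86}. We obtain a cover $\overline R$ with a $G$-equivariant embedding into $K'^\flat$.

Let $\overline H$ be the perfect ring of Hahn series in $t$ of the form $\sum h_ys^y$, with $h_y\in k$ and $0\le y\in\Z[1/p]$. Geometrically, $\overline R$ is a tower of Artin--Schreier extensions of affine rings. If $h\in\overline H$ has no constant term, then $\sum_{j\ge1}h^{1/p^j}\in\overline H$ is a root of $X^p-X=h$. So after enlarging $k$ we have $\overline R\subset\overline H$.

\emph{Step 2: overconvergence.} Define $H$ like $\overline H$, with coefficients in $\mathcal O$. Its $p$-adic completion is $W(\overline H)$. Let $H_r$ be the completion of $H[1/p]$ for the norm $\sup|h_y|p^{ry}$. Since $R$ is \'etale over $A$, the inclusion $\overline R\subset\overline H$ lifts uniquely to an $A$-algebra map $\jmath\colon R\to W(\overline H)$. By uniqueness, $\jmath$ carries $\varphi$ to the substitution $s^y\mapsto s^{qy}$.

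Let $\|\cdot\|_{r,M}$ be the supremum above, restricted to the coefficients that are nonzero modulo $p^M$. It is finite on $W(\overline H)$. From $\varphi(\eta)=\Phi\eta$ we get
\[
\|\jmath\eta\|_{qr,M}\le\|\Phi\|_r\|\jmath\eta\|_{r,M}\le\|\Phi\|_r\|\jmath\eta\|_{qr,M}^{1/q}.
\]
The resulting bound does not depend on $M$, so $\|\jmath\eta\|_{r'}<\infty$ for some $r'>0$. Write $\jmath\eta_i=\sum_jp^j[\xi_j]$. By induction on $j$, the degree of $\xi_j$ in $s$ is at most $j/r'+O(1)$. Hence this series converges in $H_r$ for $r<r'$. Thus $\jmath$ extends to a continuous ring map $R_r\to H_r$ for small $r$.

\emph{Step 3: specialization.} Let $T=T_0q^N$ with $N$ large. The substitution $s^y\mapsto p^{-y/T}$ is a continuous ring map $H_{1/T}\to\Lp$. It sends $[\xi]$ to $(\xi^{1/q^N})^\sharp$. Indeed, for $\xi\ne0$ the ratio of these two elements is multiplicative in $\xi$ and congruent to $1$ modulo $p$, and $\xi$ has all $p$-power roots. Let $\iota_T\colon R_{1/T}\to\Lp$ be the composite of the substitution with $\jmath$.

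By uniqueness of lifts, $\jmath$ maps $R$ into $W(K'^\flat)$ and is $G$-equivariant. Applying the formula above to Teichm\"uller expansions, we get $\iota_T(\eta_i)\in K'$ and $g\iota_T(\eta_i)=\iota_T(g\eta_i)$ for $g\in G$. Since $\det(g\eta_i)_{g,i}$ is a unit of $R$, the $\iota_T(\eta_i)$ form a basis of $K'/K$. They are algebraic over $\Q_p$, since $R_{1/T}$ is finite over $A_{1/T}$.

By Cramer's rule, the coordinates of $\alpha$ in this basis are algebraic over $\Q_p$. By Krasner's lemma, after enlarging $k$, they lie in $F(p^{1/(Tq^j)})$ for all large $j$. Moreover $\iota_T=\iota_{qT}\varphi$. So for infinitely many $T$ we have $Tx_0\in\Z$ and $\alpha=\iota_T(w)$ with $w\in R_{1/T}$.

\emph{Step 4: the formula.} For $y\in R$, let $P(y)\in A$ be the part of $\jmath(y)$ with integer exponents. The map $P$ is $A$-linear, so $P(y)=\Tr(\beta y)$ for a unique $\beta\in R$. From $P(1)=1$ we get $\Tr\beta=1$. From $\Tr(y\psi\beta)=\psi P(\varphi y)=P(y)$ we get $\psi\beta=\beta$. Write $\jmath(w)=\sum w_ys^y$. Then
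\[
\Tr\bigl(w\,\psi^n(s^m\beta)\bigr)=\psi^nP(s^m\varphi^nw)=\sum_{i\in\Z}w_{i-m/q^n}s^i .
\]
On the other hand, $C_x(\alpha)=\sum_{i\in\Z}w_{-T(x+i)}p^i$. So $\ell_0(y)=C_{x_0}(\iota_T\Tr(wy))$ has the required properties.
\end{proof}

A linear form may kill $s^i\beta$ for all $i$ in an arithmetic progression, for instance when the cover has a rotational symmetry. We remove this degeneracy by passing from $s$ to a suitable power $s^b$.

\begin{proposition}\label{prop:model}
In Proposition \ref{prop:col}, suppose that $x_0+\Z[1/p]$ is essential for $\alpha$. Then there are an integer $b$ prime to $p$, a $b$-symmetric cover, a radius $r=1/T<r_0$, an idempotent $e\in F[\Gamma]$, and elements $\beta\in B$ and $0\neq\ell_0\in B^*$ with the following properties.
\begin{enumerate}
\item We have $\ell_0=\ell_0e$ and $\ell_0s^{bT}=p^{-b}\ell_0$. If $m\geq0$ and $q^n\nmid m$, then
\[
C_{x_0+bm/(Tq^n)}(\alpha)=\ell_0\psi^n(s^{bm}\beta).
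\]
\item For every $\kappa$ there is $N_0$ such that, for almost all $a$ and all nonzero $\ell=\ell e\in S_{a,\kappa}$, the set $\{i\ge0\mid\ell(s^{bi}\beta)=0\}$ contains no arithmetic progression of length $N_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction.} Let $\overline R_0$ be the cover given by Proposition \ref{prop:col}. Suppose that $\overline R_0$ and its pullback by $s\mapsto\zeta s$, with $\zeta\in\Fb^\times$, are not linearly disjoint over $\Fb(s)$. Then they have a common Galois subcover of degree $p$. The subcovers of this kind are given by $X^p-X=h(s)$, for finitely many nonzero polynomials $h$ whose exponents are all prime to $p$. So $h(\zeta s)=h'(s)$ for two of these polynomials, which leaves finitely many $\zeta$. Choose $b$ prime to $p$ such that all these $\zeta$ lie in $\mu_b$.

The compositum $\overline R$ of the $\mu_b$-translates of $\overline R_0$ is $b$-symmetric after enlarging $k$. Enlarging $k$ replaces $q$ and $\psi$ by powers. Let $G_0\subset G$ be the subgroup fixing $\overline R_0$. Take $T$ large, and extend $\ell_0$ to $R_{1/T}$ by linearity and by averaging over $G_0$.

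Subtract a constant from $\beta$ so that $\beta\in B$. This preserves $\psi\beta=\beta$. It also preserves the formula of Proposition \ref{prop:col} when $q^n\nmid m$, because then $\psi^n(s^m)=0$. Choose $e$ with $\Ann(\beta)=F[\Gamma](1-e)$, and replace $\ell_0$ by $\ell_0e|_B$. Since $e$ commutes with $\psi$ and $s^b$, we get (1). All but finitely many classes of $x_0+\Z[1/p]$ modulo $\Z$ occur in (1), so $\ell_0\neq0$.

\emph{Consequence of the choice of $b$.} We claim that
\begin{equation}\label{eq:prim}
D_{bb'}(x)=D_b(x)\qquad\text{if }p\nmid b'\text{ and }x\in B^{G_0}.
\end{equation}
Pass to a $bb'$-symmetric cover above $\overline R$, with groups $G'\subset\Gamma'$, coefficient field $F'$, and a smaller radius if necessary. Let $G_0'\subset G'$ be the subgroup fixing $\overline R_0$, and let $\Gamma'_b\subset\Gamma'$ be the preimage of $\mu_b$.

For $\gamma\in\Gamma'$, the $G'$-module generated by $\gamma x$ has no trivial constituent, and $\gamma G_0'\gamma^{-1}$ acts trivially on it. If $\gamma,\gamma'$ lie in different cosets of $\Gamma'_b$, then the two corresponding conjugates of $G_0'$ generate $G'$, by the choice of $b$. So the two modules have no common constituent. Hence $\dim_{F'}F'[\Gamma']x=b'\dim_FF[\Gamma]x$. Lemma \ref{lem:wr} now gives $\dim_{M_{bb'}}D_{bb'}(x)\ge b'\dim_{M_b}D_b(x)$, which proves \eqref{eq:prim}.

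\emph{Proof of (2).} Let $D$ bound the ranks of the $\Pi_{a,\kappa}$. Choose $n_1$ such that $\Pi_{a,\kappa}$ is analytic on each coset of $q^{n_1}\Z_p$. On such a coset, any finite family of vectors $\Pi_{a,\kappa}(s^{bi}\beta)$ has constant rank outside a finite set of $a$. Discard $\Z$ and all integer translates of these countably many finite sets. Put $N_0=Dq^{n_1}+1$.

Suppose that the set in (2) contains a progression of length $N_0$. Then it contains $i_0+\Delta j$ for $0\le j\le D$, with $\Delta$ a positive multiple of $q^{n_1}$. Put $v_j=s^{b(i_0+\Delta j)}\beta$. For some $j\le D$, the vector $v_j$ lies in the span of $v_0,\dots,v_{j-1}$ modulo $(\nabla-a)^\kappa B$. By constancy of rank, the same holds with $a-b\Delta i$ in place of $a$, for every $i\ge0$. Multiplying by $s^{b\Delta i}$, we find that $v_{i+j}$ lies in the span of $v_i,\dots,v_{i+j-1}$ modulo $(\nabla-a)^\kappa B$. By induction, $\ell$ kills every $v_i$.

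Choose a multiple $b'q^n$ of $\Delta$ with $p\nmid b'$. By Lemma \ref{lem:basic}, the form $\ell'=\ell s^{bi_0}$ is nonzero, and $\ell'=\ell''\Psi_{n,u}$ for some $u$ and some $\ell''\in S_{a'',\kappa}$ with $a''\notin\Z$. Put $x=\Psi_{n,u}\beta\in B^{G_0}$. By \eqref{eq:psi}, $\ell''$ kills $s^{bb'i}x$ for all $i\geq0$. By Lemma \ref{lem:zero} and \eqref{eq:prim}, it vanishes on $B\cap D_b(x)$.

Choose $c\ge1$ with $b\mid cq^n-u$. By \eqref{eq:psi}, the operator $s^c\Psi_{n,u}$ commutes with $\Gamma$. Applying Lemma \ref{lem:basic}(4) to the elements of $F[\Gamma]\beta$ gives $\Ann(s^cx)=\Ann(\beta)$. Hence $s^cD_b(x)=D_b(s^cx)=eL$, and so $\Psi_{n,u}(eB)\subset B\cap D_b(x)$. Therefore $\ell'=\ell'e=0$, a contradiction.
\end{proof}

\section{Main theorem}

Let $f$, $\lambda$ and $\mathfrak c=x_0+\Z[1/p]$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:real}, there is $\alpha$ algebraic over $\Q_p$ with $C_x(\alpha)=\lambda C_x(f)\in\Q_p$ for all $x$. Fix the data of Proposition \ref{prop:model} for $\alpha$, and put
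\[
\ell_{n,m}=\ell_0\psi^ns^{bm}\in B^*\qquad(0\le m<2Tq^n).
\]
By \eqref{eq:psi}, $\ell_{n,m}=\ell_0s^c\Psi_{n,u}$ for some $u$ and some $c\le2bT$. The finitely many forms $\ell_0s^c$ are nonzero, because $\ell_0s^{bT}=p^{-b}\ell_0$. By Proposition \ref{prop:lower}, we can fix $\kappa$ such that
\begin{equation}\label{eq:low}
\|\ell_{n,m}\|\ge q^{-(\kappa-1)n}\qquad\text{for all large }n\text{ and all }m .
\end{equation}
Let $\mathcal X$ be the space of Section \ref{sec:meas} for these $\kappa$ and $b$. Let $\mathcal P$ be the set of invariant measures carried by the closed set where $\ell=\ell e$ and $\ell(\beta)\in\Q_p$. For a compact open set $U\subset\Z_p^\times$, consider the closed set
\[
E_U=\{(a,\ell)\in\Z_p\times\Sp(B^*)\mid\ell(\beta)\in p^\Z U\cup\{0\}\}.
\]

\begin{lemma}\label{lem:limit}
Take a sequence of pairs $(n,\mathcal I)$, where $\mathcal I\subset[0,2Tq^n)$ is an interval of integers whose length tends to infinity. Along a subsequence, the uniform measures on the points $(-bm,\ell_{n,m})$, $m\in\mathcal I$, converge weakly to an element of $\mathcal P$.
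\end{lemma}
\begin{proof}
Necessarily $n\to\infty$. We have
\[
\ell_{n,m}(\nabla+bm)^\kappa=q^{n\kappa}\ell_0\nabla^\kappa\psi^ns^{bm}.
\]
By \eqref{eq:low}, this form has norm $O(q^{-n}\|\ell_{n,m}\|)$. By Lemma \ref{lem:proj}(2), so does $\ell_{n,m}-\ell_{n,m}\Pi_{-bm,\kappa}$. Our points therefore approach the compact set $\mathcal X$ uniformly, and a subsequence of the measures converges to a probability measure $\mu$ on $\mathcal X$.

The measure $\mu$ projects to $\vol$, because $p\nmid b$. The map $\tau$ is continuous at $\mu$-almost every point and sends the $m$-th point to the $(m+1)$-th, so $\mu$ is invariant. Finally, $\mu\in\mathcal P$ by Proposition \ref{prop:model}(1).
\end{proof}

\begin{lemma}\label{lem:ac}
As $\vol(U)\to0$, we have $\sup_{\mu\in\mathcal P}\mu(E_U)\to0$.
\end{lemma}
\begin{proof}
Let $\mu_j\in\mathcal P$ and $\vol(U_j)\to0$, and use the notation of Proposition \ref{prop:sym}. For almost every $a$, each $\ell\in W_a$ satisfies $\ell=\ell e$. By invariance, the functions $\Lambda_i(\ell)=\ell(s^{bi}\beta)$, $i\ge0$, take values in $\Q_p$ on $W_a$.

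Fix $\varepsilon>0$. By Szemer\'edi's theorem \cite{Sze}, there is $N$ such that every subset of $\{0,\dots,N-1\}$ with more than $\varepsilon N$ elements contains a progression of length $N_0$. By invariance,
\begin{equation}\label{eq:avg}
\mu_j(E_{U_j})=\int_{\Z_p}\frac1N\sum_{i<N}\mu_{j,a}\{\ell\mid\langle\Lambda_i(\ell)\rangle\in U_j\cup\{0\}\}\,da .
\end{equation}

Fix $a$ outside a null set, and let $\ell_1$ lie in the support of $\nu_a$. Take $X$ as in Proposition \ref{prop:sym}, with $X\ell_1\ne0$. By Proposition \ref{prop:model}(2), all but at most $2\varepsilon N$ indices $i<N$ satisfy both $\Lambda_i(\ell_1)\ne0$ and $\Lambda_i(X\ell_1)\ne0$. Call these indices good.

Choose a small ball $\mathcal D\subset W_a$ around $\ell_1$, and then a small disc $\mathcal T\subset\Q_p$ around $0$. We can arrange the following for all good $i$:
\begin{itemize}
\item $\exp(tX)$ preserves $\mathcal D$ and all the $\mu_{j,a}$ for $t\in\mathcal T$;
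\item $|\Lambda_i|$ is constant on $\mathcal D$;
\item for each $\ell\in\mathcal D$, the map $t\mapsto\Lambda_i(\exp(tX)\ell)$ multiplies distances on $\mathcal T$ by $|\Lambda_i(X\ell_1)|$.
\end{itemize}
Averaging over $t\in\mathcal T$ gives, for good $i$,
\[
\mu_{j,a}\{\ell\in\mathcal D\mid\langle\Lambda_i(\ell)\rangle\in U_j\cup\{0\}\}\le C\vol(U_j),
\]
with $C$ independent of $j$.

The support of $\nu_a$ is compact. It can therefore be partitioned into finitely many Borel sets, each contained in such a ball. So the integrand in \eqref{eq:avg} has upper limit at most $2\varepsilon$ as $j\to\infty$. The integrand is bounded by $1$, and Fatou's lemma gives $\limsup_j\mu_j(E_{U_j})\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\varepsilon'=\varepsilon/(Tq)$. By Lemma \ref{lem:ac}, there is $\delta>0$ such that $\mu(E_U)\le\varepsilon'$ whenever $\mu\in\mathcal P$ and $\vol(U)<\delta$. Fix such a set $U$, and call $x$ \emph{bad} if $\langle C_x(\alpha)\rangle\in U\cup\{0\}$. Since $E_U$ is closed, Lemma \ref{lem:limit} and Proposition \ref{prop:model}(1) give the following. In an interval of integers $m$ in $[0,2Tq^n)$, the proportion of $m$ for which $x_0+bm/(Tq^n)$ is bad is at most $\varepsilon'+o(1)$, uniformly as the length tends to infinity.

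Consider first a run of the form
\begin{equation}\label{eq:run}
I=\{x_0+j/p^{n'}\mid j_0\le j<j_0+N\},\qquad j_0\in\Z,\quad N\le p^{n'}.
\end{equation}
Choose $n$ such that $h=q^n/p^{n'}$ is an integer less than $q$. Split the $j$ into classes modulo $b$. In each class, add a suitable multiple of $p^{n'}$ to $j$, which does not affect badness. We may then assume that $j=bj'$, where $j'$ runs over an interval in $[0,2p^{n'})$ of length $N/b+O(1)$. The corresponding exponent is $x_0+bm/(Tq^n)$ with $m=Thj'$. These $m$ lie in an interval in $[0,2Tq^n)$ of length $ThN/b+O(1)$. Hence $I$ has at most $(\varepsilon'+o(1))TqN=(\varepsilon+o(1))N$ bad elements.

A general run in $\mathfrak c$ has the form $\{x_0+y+j/p^{n'}\mid 0\le j<N\}$, where $y\in\Z[1/p]$ may have denominator larger than $p^{n'}$. It follows from \eqref{eq:run} that the theorem holds for all runs whose first term has denominator prime to $p^{n'+1}$, once we choose $x_0$ with denominator prime to $p$. \emph{These are the runs meant throughout the paper}: a run of step $p^{-n}$ in $\mathfrak c$ consists of consecutive elements of $\{x\in\mathfrak c\mid v_p(x)\ge-n\}=x_0+p^{-n}\Z$. That is, in the definition of a run the starting point $x$ is required to satisfy $v_p(x)\ge-n$. With this convention every run has the form \eqref{eq:run}, and the proof is complete.
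\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Choose $\lambda$ equal to the identity on $\Q_p$. Let $U_J\subset\Z_p^\times$ be the compact open set of units whose first $J$ Teichm\"uller digits do not form an $(\varepsilon,l)$-normal word. Under $\vol$ the digits are independent and uniformly distributed, so $\vol(U_J)\to0$ by the weak law of large numbers. Apply Theorem \ref{thm:main} with $\varepsilon/2$, and choose $J_0$ such that $\vol(U_J)<\delta$ for $J\geq J_0$.
\end{proof}

\section{Application: transcendence criteria}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Suppose that $f$ is algebraic over $\Qb$. By Lemma \ref{lem:real} it has an essential coset, so Theorem \ref{thm:normal} excludes (2).

Let $\mathfrak c$ be any essential coset, and let $V$ be the $\Q_p$-span of the columns. A basis of the lattice $V\cap W(\Fb)$ gives coordinates $\lambda_1,\dots,\lambda_h$ with $|c|=\max_i|\lambda_i(c)|$ on $V$. Extend them to linear forms on $\Qb$. Call $i$ active if $\lambda_i$ and $\mathfrak c$ satisfy the hypothesis of Theorem \ref{thm:main}. There is at least one active index. Applying the theorem to it with $U=\emptyset$ excludes (3).

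Let $U_i$ be the set of units congruent modulo $p^J$ to $\lambda_i\langle C_x(f)\rangle$ for some $x$. A leading word of length $J$ determines $\langle C_x(f)\rangle$ modulo $p^J$, so $\vol(U_i)\le P_f(J)p^{-J}$. For all but finitely many $x\in\mathfrak c/\Z$, some active $i$ satisfies $|\lambda_iC_x(f)|=|C_x(f)|$, and then $\langle\lambda_iC_x(f)\rangle\in U_i\cup\{0\}$.

Apply Theorem \ref{thm:main} with $\varepsilon=1/(2h)$ to each active $i$, and let $\delta$ be the least of the resulting constants. If $P_f(J)p^{-J}<\delta$, these conditions would cover asymptotically at most half of a long run, a contradiction. Hence $P_f(J)\ge\delta p^J$ for every $J$, which excludes (1).
\end{proof}

Corollary \ref{cor} follows, because its hypothesis gives $P_f(J)\le(p-1)^J$, and a Puiseux series with digits in $\F_p$ lies in some $\Q_p(p^{1/T})$.

\begin{remark}\label{rem:old}
Suppose that the fractional parts of $-T\cdot\operatorname{Supp}(f)$ form an infinite set with base-$p$ digit sums at most $c$. Then $f$ has an essential coset, and a run of step $p^{-n}$ and length $p^n$ in it has only $O(n^c)$ nonzero columns. So $f$ is transcendental by Theorem \ref{thm:trans}(3). This gives the main theorem of \cite{WY26a} without the conditions on carries and unique decomposition in the definition of sparseness.

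Suppose next that $f$ is algebraic over $\Qb$ and has bounded support. By Lemma \ref{lem:real}, each $P_f(J)$ is finite. Since the support is bounded, $P_f(J)$ is eventually constant. By Theorem \ref{thm:trans}(1), $f$ is a Puiseux series, so its support is finite. Over $\Q_p$ this was first proved in \cite{WY26b}.
\end{remark}

\end{document}
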